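\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\SG{{\mathfrak S}}
\def\DD{{\mathcal D}}
\def\<{\langle}
\def\>{\rangle}
\def\Ind{\operatorname{Ind}}
\def\sgn{\operatorname{sgn}}
\def\COS{{\bf cos}}
\def\SIN{{\bf sin}}
\def\SEC{{\bf sec}}
\def\TAN{{\bf tan}}
\def\Y{{\bf Y}}

\title{Snakes and their inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Springer, snakes form the largest descent classes of a finite
Coxeter group. We prove that they remain extremal when the descent set of the
inverse is prescribed as well. This holds in every rank in types A and B, and
in large rank in type D. Equivalently, the noncommutative trigonometric series
enumerating snakes consist of the ribbons of greatest norm. The case of type A
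is a conjecture of Gessel. The proof rests on an extension of Springer's
inequality to the values of the descent characters.
\end{abstract}

\maketitle

\section{Introduction}

Prescribing the descent set of a permutation leaves the most freedom when rises
and descents alternate. This fact, due to Niven \cite{Ni} and de Bruijn
\cite{dB}, was extended by Springer \cite{Sp} to finite Coxeter groups. The
elements of a largest descent class are called snakes, after Arnol'd \cite{Ar}.

In \cite{JNT}, Josuat-Verg\`es, Novelli and Thibon gave a geometric proof of
Springer's theorem. They also traced the generating functions of snakes back
to identities between noncommutative ribbon functions. Next to the series
\begin{equation}\label{liftA}
\SEC+\TAN=\COS^{-1}(1+\SIN)=\sum_{m\ge0}(R_{2^m}+R_{2^m1})
\end{equation}
of \cite{NCSF}, they obtained in type B
\begin{equation}\label{liftB}
\Y=(\COS+\SIN)\,\SEC^\#=1+\sum_{m\ge0}(\tilde R_{12^m}+\tilde R_{02^{m+1}}).
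\end{equation}

One may ask whether the extremal property which defines snakes can be lifted
too. A ribbon is the sum of a descent class, and permutations carry the pairing
$\<\sigma,\tau\>=\delta_{\sigma,\tau^{-1}}$. The pairing of two ribbons is then
the number $\beta(J,J')$ of elements with descent set $J$ whose inverse has
descent set $J'$. Is this number greatest for snakes?

For symmetric groups, the positive answer is a conjecture of Gessel (see
Stanley's survey \cite{St2}). The numbers $\beta(J,J')$ go back to Foulkes
\cite{Fo}, and Stanley \cite{St1} found the generating function of the
conjectured maximum. Ehrenborg and Mahajan \cite{EM} proved a different
conjecture of Gessel, which involves a single descent set. We know of no
earlier proof of the two-sided inequality.

We prove it here for all $\SG_n$ and all $B_n$, and for $D_n$ when $n$ is
large, together with the cases of equality. It is immediate for dihedral
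groups, so only finitely many irreducible groups are left undecided: those of
types E, F, H, and the $D_n$ below a threshold which we have not computed.

After stating the result, we read off from \eqref{liftA} and \eqref{liftB} the
characters attached to snakes. We show that they dominate all descent
characters on the elements without positive cycles of even length. On the other
elements this domination fails, and the rest of the work consists in showing
that the excess is smaller than the loss at the identity. The small ranks are
tabulated at the end.

\section{Descent classes and their characters}

\subsection{Springer's theorem}

Let $(W,S)$ be a finite irreducible Coxeter system. For $J\subseteq S$, let
$\DD_J$ be the set of elements with descent set $J$, and put
\begin{equation}
\beta(J)=\#\DD_J,\qquad \beta(J,J')=\#\{w\in\DD_J:\ w^{-1}\in\DD_{J'}\}.
\end{equation}
We call \emph{snake sets} the two color classes of the Coxeter graph.
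Springer's theorem states that they are the sets maximizing $\beta(J)$. It
follows from \emph{Springer's lemma} \cite{Sp,JNT}: if an edge has both ends in
$J$, or both outside $J$, then complementing $J$ on one side of this edge
strictly increases $\beta(J)$.

We denote the maximum by $E_n$ for $\SG_n$, by $Q_n$ for $B_n$, and by $K_n$
for $D_n$. The exponential generating functions of $E_n$ and $Q_n$ are
$\sec z+\tan z$ and
\[
\frac1{\cos z-\sin z}=\frac{\cos z+\sin z}{\cos 2z},
\]
and $K_n=2^nE_n-Q_n$ \cite{Sp,JNT}. In particular, $Q_n$ and $K_n$ are odd.

\subsection{Solomon's characters}

Let $\xi_I$ be the permutation character of $W$ on the cosets of the parabolic
subgroup $W_{S\setminus I}$. Solomon \cite{So} showed that
\begin{equation}\label{defrho}
\rho_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\xi_I
\end{equation}
is a character of degree $\beta(J)$, and that
$\rho_{S\setminus J}=\sgn\cdot\rho_J$. The scalar product $\<\xi_I,\xi_{I'}\>$
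counts double cosets. Taking their minimal representatives, one gets by
inclusion-exclusion the classical formula
\begin{equation}\label{scal}
\beta(J,J')=\<\rho_J,\rho_{J'}\>=\frac1{|W|}\sum_{w\in W}\rho_J(w)\rho_{J'}(w).
\end{equation}

\subsection{The two-sided theorem}

\begin{theorem}\label{main}
Let $W$ be $\SG_n$ with $n\ge4$, or $B_n$ with $n\ge2$, or $D_n$ with $n$
sufficiently large. Let $J_0$ be a snake set. For all $J,J'\subseteq S$,
\begin{equation}
\beta(J,J')\le\beta(J_0,J_0).
\end{equation}
Equality holds if and only if $J=J'$ is a snake set, or $W=\SG_n$ with $n$ odd
and $J,J'$ are the two snake sets.
\end{theorem}

For $\SG_n$ with $n\le3$ the inequality is trivial. In
Sections~\ref{secA}--\ref{secD} we prove that
\begin{equation}\label{diag}
\beta(J,J)<\beta(J_0,J_0)\quad\text{if $J$ is not a snake set.}
\end{equation}
This implies the theorem. Indeed, \eqref{scal} and the Cauchy-Schwarz
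inequality then give the bound, with equality exactly when $J,J'$ are snake
sets and $\rho_J=\rho_{J'}$. For $J\ne J'$, this means that $\rho_J$ vanishes
on the odd elements. In $\SG_n$ this happens exactly for odd $n$, by
Proposition~\ref{snakechar} below. In $B_n$ and $D_n$ it never happens, since a
character of odd degree is odd at a reflection.

\subsection{Words}

Number the generators $1,\dots,n-1$ in $\SG_n$ and $0,\dots,n-1$ in $B_n$. We
encode $J$ by the word $u$ with $u_i=-1$ for $i\in J$ and $u_i=+1$ otherwise,
and write $\rho_u$, $\beta(u)$, $\beta(u,u')$. A \emph{defect} is a pair of
equal consecutive letters, and $k(u)$ is the number of defects. Thus snake sets
correspond to alternating words, $k(u)=0$. A \emph{run} is a maximal block of
equal letters. Deleting a letter lowers $k$ by one if its run has length at
least $2$. Otherwise, it leaves $k$ unchanged at an end of the word and raises
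it by one elsewhere.

A cycle of a signed permutation is \emph{positive} if it carries an even number
of minus signs. In $\SG_n$, all cycles are positive. We denote by $\ell(w)$ the
number of positive cycles of $w$, and by $o(w)$ the number of those of odd
length. We set $d(w)=n-\ell(w)$.

\section{Characters and noncommutative trigonometry}

\subsection{The characters of snakes}

Recall that $\COS=\sum(-1)^mS_{2m}$ and $\SIN=\sum(-1)^mS_{2m+1}$, where the
$S_m$ are the noncommutative complete functions. The map $F\mapsto F^\#$ is an
algebra morphism. The ribbons $R_I$ and $\tilde R_I$ are obtained from the
products $S_{i_1}\cdots S_{i_r}$ and $S_{i_0}S_{i_1}^\#\cdots S_{i_r}^\#$ by
the same inclusion-exclusion as in \eqref{defrho}.

The first half of the next statement is due to Foulkes (\cite{Fo}, see
\cite{St1}).

\begin{proposition}\label{snakechar}
Let $u$ be alternating. In $\SG_n$, one has $|\rho_u(w)|=E_{o(w)}$, except that
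$\rho_u(w)=0$ when $n$ is odd and $w$ has a cycle of even length. In $B_n$, one
has $|\rho_u(w)|=Q_{o(w)}$ for all $w$.
\end{proposition}

\begin{proof}
Send $S_m$ to $h_m(X)$ and $S_m^\#$ to $h_m(2X)$. The two products above become
the Frobenius characteristics of the corresponding permutation characters,
restricted to $\SG_n$ in type B. Hence each ribbon goes to the characteristic
of $\rho_u|_{\SG_n}$. Write $\sum_m i^mp_m/m=P+i\Theta$, where $P$ collects the
even power sums and $\Theta$ the odd ones. Then $\COS\mapsto e^P\cos\Theta$ and
$\SIN\mapsto e^P\sin\Theta$, so that
\begin{equation}\label{trig}
\SEC+\TAN\mapsto e^{-P}\sec\Theta+\tan\Theta,\qquad
\Y\mapsto\frac{e^{-P}}{\cos\Theta-\sin\Theta}.
\end{equation}
Extracting the coefficient of $p_\mu/z_\mu$ proves the claim when all cycles
are positive. If the negative cycles of $w$ have total length $j$, formula
\eqref{avg} below gives $\rho_u(w)=\pm\rho_{u_j\cdots u_{n-1}}(w^+)$, where
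$w^+$ consists of the positive cycles of $w$.
\end{proof}

By the exponential formula, the maxima $\beta(J_0,J_0)$ in type B therefore
have the generating function
\begin{equation}
\frac{1}{(1-t)^{1/2}(1-t^2)^{1/4}}
\sum_{j\ge0}\frac{Q_j^2}{j!}\left(\frac14\log\frac{1+t}{1-t}\right)^{j}.
\end{equation}
It begins with $1+t+2t^2+4t^3+12t^4+44t^5$, and is the analogue of Stanley's
series for doubly alternating permutations \cite{St1}.

\subsection{An averaging formula}

Let $\ell=\ell(w)$, and let $j$ be the total length of the negative cycles of
$w$. An \emph{arrangement} is a listing $(C_1,\dots,C_\ell)$ of the positive
cycles. It determines the set $T$ of the numbers $j+|C_1|+\dots+|C_i|$, where
$0<i<\ell$ in type A and $0\le i<\ell$ in type B. The subword
$u_T=(u_i)_{i\in T}$ encodes a descent class of $\SG_\ell$ or $B_\ell$.

\begin{theorem}\label{dom}
In types A and B,
\begin{equation}\label{avg}
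\rho_u(w)=\frac1{\ell!}\sum_{\text{\rm arrangements}}\beta(u_T)\prod_{i\notin T}u_i.
\end{equation}
Hence $|\rho_u(w)|\le E_{\ell(w)}$ in $\SG_n$ and $|\rho_u(w)|\le Q_{\ell(w)}$
in $B_n$. If $w$ has no positive cycle of even length, the bound is attained by
the alternating words.
\end{theorem}

For $w=1$, this is Springer's inequality. In type A, formula \eqref{avg} is a
commutative form of the expansion of ribbons on the power sums $\Phi^I$ of
\cite{NCSF}.

\begin{proof}
A coset of $W_{S\setminus I}$ is an ordered set partition of $\{1,\dots,n\}$
whose blocks are cut at the positions in $I$. In type B, the first block may be
empty and the elements of the other blocks carry signs. The coset is fixed by
$w$ when its blocks are unions of cycles and, in type B, every cycle outside
the first block is positive and carries one of its two invariant signings.

Such a partition, with $\ell_0,\ell_1,\dots$ positive cycles in its blocks,
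arises by cutting exactly $\prod\ell_i!$ arrangements. An arrangement can be
cut in this way if and only if $I\subseteq T$. Therefore $\ell!\,\xi_I(w)$ is
the sum over these arrangements of $\ell!/\prod\ell_i!$, multiplied in type B
by $2^{\ell-\ell_0}$. This summand is the number of elements of $\SG_\ell$ or
$B_\ell$ whose descents lie in $I$, once the generators are relabelled by $T$.
Substituting in \eqref{defrho} gives \eqref{avg}. The other assertions follow
from Springer's theorem and Proposition~\ref{snakechar}.
\end{proof}

\section{Two estimates}

Put $\lambda=2/\pi$, $\alpha=\pi^2/8$ and $\eta=\pi^2/16$. Partial fractions
give
\begin{equation}\label{asy}
E_n=2\lambda^{n+1}n!\,L_n,\qquad Q_n=\sqrt2\,2^n\lambda^{n+1}n!\,M_n,
\end{equation}
where $L_n=\sum_{j\in\mathbb Z}(4j+1)^{-n-1}$ and
$M_n=\sum_{j\in\mathbb Z}(-1)^j(4j+1)^{-n-1}$. To five decimals,
\[
\begin{array}{c|ccccc}
n&1&2&3&4&5\\\hline
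L_n&1.23370&0.96895&1.01468&0.99616&1.00145\\
M_n&0.87236&1.02772&0.98654&1.00376&0.99857
\end{array}
\]
For $n\ge6$, both numbers differ from $1$ by less than $1.04\cdot3^{-n-1}$.

\subsection{The cost of a defect}

We need a quantitative form of Springer's theorem. We obtain it by means of
integral operators, a standard tool for descent patterns \cite{El,EKP}. Set
$\theta=0.702$.

\begin{lemma}\label{decay}
In $\SG_n$, one has $\beta(u)\le1.016\,\theta^{k(u)}E_n$. In $B_n$ with
$n\ge4$, one has $\beta(u)\le1.049\,\theta^{k(u)}Q_n$.
\end{lemma}

For words with at least $1,2,3,4$ defects, $\beta(u)/E_n$ is thus at most
\begin{equation}
0.714,\quad0.501,\quad0.352,\quad0.247.
\end{equation}
For words with at least $1,2$ defects, $\beta(u)/Q_n$ is at most $0.737$ and
$0.517$ respectively.

\begin{proof}
On $L^2[0,1]$, consider the adjoint operators $V_+f(x)=\int_0^xf$ and
$V_-f(x)=\int_x^1f$. With $q=\lambda\theta>0.4469$, we have for $r\ge1$
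\begin{equation}\label{norms}
\|V_\pm^r\|\le\lambda q^{r-1},\qquad
\|V_\pm^r1\|=\frac1{r!\sqrt{2r+1}}\le\frac{q^{r-1}}{\sqrt3}.
\end{equation}
Indeed, $\|V_\pm\|=\lambda$ is the well-known norm of the Volterra operator.
The symmetric kernel of $V_+^2V_-^2$ is $x^2(3y-x)/6$ for $x\le y$, and its
square has integral $11/1680$. Thus
$\|V_\pm^2\|\le(11/1680)^{1/4}<\lambda q$. For $r\ge3$, the Hilbert-Schmidt
norm $1/((r-1)!\sqrt{2r(2r-1)})$ is small enough.

For a word $v$ of length $m\ge1$, let $V_v=V_{v_m}\cdots V_{v_1}$. Cutting $v$
into runs and moving the last one to the other side of the scalar product, we
find
\begin{equation}\label{star}
|\<1,V_vf\>|\le\lambda^{m-1}\theta^{k(v)}\|f\|/\sqrt3.
\end{equation}

In type A, $\beta(u)/n!$ is the volume of the set of points of $[0,1]^n$ with
pattern $u$, which is $\<1,V_u1\>$. If $u$ has at least two runs, apply
\eqref{star} to the function $f=V_\pm^r1$ given by the first one. This yields
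\[
\beta(u)\le\frac{n!}3\lambda^{n-3}\theta^{k(u)}
=\frac{\pi^4}{96L_n}\theta^{k(u)}E_n,
\]
which suffices for $n\ge5$. Words with one run have $\beta(u)=1$. These, and
the cases $n\le4$, are immediate.

In type B we may assume $u_0=+1$. Then
$\beta(u)/(2^nn!)=\<1,V_{u_1\cdots u_{n-1}}\phi\>$, where $\phi$ is the
indicator function of $[\frac12,1]$. We have $\|V_-\phi\|^2=1/6$,
$\|V_-^2\phi\|^2=17/480$ and $\|V_-^r\phi\|\le\|V_-^r1\|$. Also
$\|V_+^r\phi\|=2^{-r-1/2}\|V_+^r1\|$. Hence, for $r\ge1$,
\[
\|V_-^r\phi\|\le1.032\,q^{r-1}/\sqrt6,\qquad
\|V_+^r\phi\|\le\theta q^{r-1}/\sqrt6.
\]
Apply \eqref{star} after the first run of $u_1\cdots u_{n-1}$. We get the claim
with the constant $1.032\,\pi^4/(96M_n)<1.049$. If there is no further run,
then $\beta(u)$ is $1$ or $2^n-1$, and the claim is clear.
\end{proof}

\subsection{Elements with few cycles}

Let $\omega_d$ be the sum of $E_{\ell(w)}^2/E_n^2$ over the $w\in\SG_n$ with
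$d(w)=d$. Let $\omega^B_d$ be the corresponding sum of $Q_{\ell(w)}^2/Q_n^2$ in
$B_n$. By Theorem~\ref{dom}, these numbers bound the contribution of such
elements to $\sum_w\rho_u(w)^2$, divided by $E_n^2$ or $Q_n^2$.

\begin{lemma}\label{tail}
One has
\begin{align*}
\omega_4+\omega_6+\omega_8+\cdots&<0.126&&(n\ge8),\\
\omega_4+\omega_5+\omega_6+\cdots&<0.169&&(n\ge10),\\
\omega^B_3+\omega^B_4+\dots+\omega^B_{n-1}&<0.103&&(n\ge5).
\end{align*}
Moreover, $\omega^B_d=O(\alpha^d/d!)$ uniformly in $n$.
\end{lemma}

\begin{proof}
Let $\ell=n-d$ and $H=-\log(1-x)$. The number of elements with $\ell$ positive
cycles is $\frac{n!}{\ell!}[x^n]H^\ell$ in $\SG_n$, and
$2^d\frac{n!}{\ell!}[x^n](1-x)^{-1/2}H^\ell$ in $B_n$. Since
$H/x\le(1-x)^{-1/2}$ coefficientwise, \eqref{asy} gives
\[
\omega_d\le\frac{L_\ell^2}{L_n^2}\frac{\alpha^d}{d!}
\prod_{j=1}^d\frac{\ell+2j-2}{\ell+j},\qquad
\omega^B_d\le\frac{M_\ell^2}{M_n^2}\frac{\eta^d}{d!}
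\prod_{j=1}^d\frac{\ell+2j-1}{\ell+j}.
\]
The last assertion of the lemma follows, each factor being at most $2$.

In type A, let $\ell\ge2$ and $d\ge4$. The first four factors have product
$\frac{\ell(\ell+6)}{(\ell+1)(\ell+3)}$, and its product with $L_\ell^2/L_n^2$
is less than $1.16$. The other factors are at most $2j/(j+2)$. So
\[
\omega_d\le1.16\,\frac{\alpha^4}{24}\prod_{j=5}^d\frac{2\alpha}{j+2}.
\]
These bounds add up to less than $0.1681$, and to less than $0.1251$ over even
$d$. The term $\ell=1$ is $(n-1)!/E_n^2<0.0007$ for $n\ge9$, and it has odd $d$
for $n=8$.

In type B, let $\ell\ge1$. The $j$th factor is at most $2j/(j+1)$. For $j=2$,
this remains true after multiplication by $M_\ell^2/M_n^2$. Thus
$\omega_d^B\le\alpha^d/(d+1)!$, and the sum over $d\ge3$ is less than $0.103$.
\end{proof}

\section{Snakes of type $A$}\label{secA}

We prove \eqref{diag} for $\SG_n$. The tables of Section~\ref{tables} cover all
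words for $n\le6$, and the words with one defect for $n\le9$. We write $k=k(u)$
and omit the fixed points from cycle types.

\subsection{At least two defects}

\begin{proposition}
Inequality \eqref{diag} holds if $k\ge2$ and $n\ge7$.
\end{proposition}

\begin{proof}
The odd permutations can be discarded at the price of a factor $2$, since
\begin{equation}\label{even}
\beta(u,u)\le\beta(u,u)+\beta(u,-u)=\frac2{n!}\sum_{w\text{ even}}\rho_u(w)^2.
\end{equation}
Put
\[
x=\frac{\beta(u)}{E_n},\qquad y=\frac{|\rho_u(2,2)|}{E_{n-2}},\qquad
z=\frac{|\rho_u(3)|}{E_{n-2}}.
\]
Write $\omega_2=a+b$, where $a$ comes from the $3$-cycles and $b$ from the type
$(2,2)$. Assume first that $n\ge8$. By \eqref{asy},
\[
a\le0.218,\qquad b\le0.762\,\frac{(n-2)(n-3)}{n(n-1)}.
\]
Proposition~\ref{snakechar} gives $n!\,\beta(J_0,J_0)\ge(1+a)E_n^2$. By
\eqref{even} and Lemma~\ref{tail}, it is enough to show that
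\begin{equation}
F:=x^2+by^2+a(z^2-\tfrac12)<0.374.
\end{equation}

By \eqref{avg}, $\rho_u(3)$ is a signed average over the $n-2$ ways of deleting
two adjacent letters of $u$. Likewise, $\rho_u(2,2)$ is an average over the
$\binom{n-2}2$ ways of deleting two nonadjacent letters $u_i,u_j$, with the
sign $u_iu_j$. We bound the latter by keeping the terms of one sign only. Let
$s=\sum u_i$, so that $|s|\le k+1$. The sum of all the signs is
\begin{equation}\label{Delta}
\sum_{j>i+1}u_iu_j=\frac{s^2+n-3}2-2k.
\end{equation}

If $k\ge4$, then $x\le0.247$ and $y,z\le0.501$, so that $F<0.26$.

If $k=3$, the sum \eqref{Delta} is at most $(n+1)/2$ in absolute value. Each
sign thus occurs with frequency at most $0.65$. Then $x\le0.352$,
$y\le0.65\cdot0.714$ and $z\le0.714$, so that $F<0.30$.

Let $k=2$. Now \eqref{Delta} is at most $(n-2)/2$ in absolute value, and each
sign has frequency at most $\frac{n-2}{2(n-3)}$. A deletion gives an
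alternating word only if it leaves one letter in each run, which happens for at
most four pairs. Hence
\begin{equation}\label{yb}
y\le0.714\,\frac{n-2}{2(n-3)}+0.286\,\frac{4}{\binom{n-2}2}
\le0.357\,\frac{(n-2)^2+6.41}{(n-2)(n-3)}.
\end{equation}
It follows that
\[
by^2\le0.09712\,\frac{((n-2)^2+6.41)^2}{(n^2-3n+1)^2-1}<0.105,
\]
for the fraction is less than $1.071$ if $n=8,9$ and less than $1$ if $n\ge10$.

Among the deletions of adjacent letters, at most two give an alternating word.
Apart from the two at the ends of $u$, these deletions preserve the parity of
$k$. So
\begin{equation}\label{zb}
z\le\frac{2+2\cdot0.714+0.501(n-6)}{n-2},
\end{equation}
which is less than $0.739$. Altogether, $F<0.252+0.105+0.011<0.374$.

Finally, let $n=7$, where \eqref{yb} and \eqref{zb} are still valid. The
integers $\beta(u)$, $|\rho_u(2,2)|$, $|\rho_u(3)|$ are at most $136,8,12$ if
$k=2$, and at most $95,11,11$ if $k\ge3$. The classes have sizes $1,105,70$.
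The other even permutations contribute at most $1624E_3^2+720E_1^2=7216$. The
sum in \eqref{even} is then at most $42512$, so that
$\beta(u,u)<17<19=\beta(J_0,J_0)$.
\end{proof}

\subsection{One defect}

Here we keep the odd permutations and use the cancellations caused by cycles
of even length.

\begin{lemma}\label{five}
Let $k=1$ and $n\ge10$. On the types $(2)$, $(3,2)$, $(4)$, $(2,2)$, $(2,2,2)$,
the ratio $|\rho_u(w)|/E_{o(w)}$ is at most $2.6$, $2.6$, $4.2$, $5.8$, $12.2$
respectively.
\end{lemma}

\begin{proof}
Let $r_u$ be the ribbon Schur function which is the characteristic of $\rho_u$.
Call it a zigzag if $u$ is alternating. By the Murnaghan-Nakayama rule,
$p_j^\perp r_u$ is a signed sum over the intervals of $j$ cells which can be
removed from the outer side of the ribbon. It is also such a sum for the inner
side. Averaging the two, we obtain for $j<n$
\begin{equation}
p_j^\perp r_u=\frac12\sum_i\pm\,r'_i\,r''_i.
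\end{equation}
Here $r'_i$ and $r''_i$ are the ribbons left after removing the cells
$i+1,\dots,i+j$. The sum is over $i=0$, $i=n-j$, and the $0<i<n-j$ such that
$u_i\ne u_{i+j}$.

Call weight of a linear combination the sum of the absolute values of its
coefficients. Let $j$ be even and $k(u)\le1$. Then $u_i\ne u_{i+j}$ only if
$u_i\cdots u_{i+j}$ contains the defect. This happens for at most $j$ values of
$i$, and then $r'_i,r''_i$ are zigzags. So $p_j^\perp r_u$ consists of products
of two zigzags, of weight at most $j/2$, and of ribbons with at most one
defect, of weight at most $1$. For a zigzag only the end terms occur. Since
$p_2^\perp$ is a derivation, it at most doubles the weight of the products.

After applying $p_2^\perp$, $p_4^\perp$, $(p_2^\perp)^2$ or $(p_2^\perp)^3$,
the products therefore have weight at most $1,2,3$ or $7$, and the single
ribbons have weight at most $1$. It remains to evaluate these characters at a
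permutation with $o\ge4$ cycles, all of odd length.

A single ribbon gives at most $E_o$ in absolute value. A product gives a sum of
terms $\pm E_{|A|}E_{o-|A|}$, over the sets $A$ of cycles having a prescribed
total length. These sets form an antichain. By the LYM inequality, the sum is
at most $\max_r\binom orE_rE_{o-r}$ in absolute value. For $0<r<o$,
\[
\binom or\frac{E_rE_{o-r}}{E_o}=\frac{2\lambda L_rL_{o-r}}{L_o}\le\frac85,
\]
with equality for $o=4$, $r=1$. The announced bounds are the numbers $1+1.6m$
for $m=1,2,3,7$.
\end{proof}

\begin{proposition}
Inequality \eqref{diag} holds if $k=1$ and $n\ge10$.
\end{proposition}

\begin{proof}
We compare $\sum_w\rho_u(w)^2/E_n^2$ with the same sum for a snake set. By
Theorem~\ref{dom}, the $3$-cycles may be omitted from both. The identity
contributes less than $0.51$, and the elements with $d\ge4$ less than $0.169$.

The remaining classes are those of Lemma~\ref{five}. With
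$(n)_j=n!/(n-j)!$, their sizes are $(n)_2/2$, $(n)_5/6$, $(n)_4/4$, $(n)_4/8$
and $(n)_6/48$. For $j\le6$ we have
$E_{n-j}^2/E_n^2\le1.003\,\lambda^{-2j}/(n)_j^2$. These classes thus contribute
at most
\[
\frac{20.7}{(n)_2}+\frac{42n+153}{(n)_4}+\frac{702}{(n)_6}.
\]
This decreases with $n$. It is less than $0.269$ for $n=11$, so the total is
less than $1$ for $n\ge11$, and $1$ is what the identity alone contributes for
a snake set. For $n=10$ it is less than $0.349$, and the total is less than
$1.028$. For a snake set, the identity and the transpositions then give
$1+45E_8^2/E_{10}^2>1.033$.
\end{proof}

This completes the proof of Gessel's conjecture.

\section{Snakes of type $B$}

The ranks $n\le4$ are in Section~\ref{tables}.

\begin{proposition}
Inequality \eqref{diag} holds in $B_n$ for $n\ge5$.
\end{proposition}

\begin{proof}
By Theorem~\ref{dom}, we need only consider the identity and the elements
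having a positive cycle of even length. Among the latter, there are $n(n-1)$
with $d=1$, all conjugate to a transposition $t$, and $n(n-1)^2(n-2)/2$ with
$d=2$. Put $x=\beta(u)/Q_n$ and $y=|\rho_u(t)|/Q_{n-1}$. The ratios
$M_{n-1}^2/M_n^2$ and $M_{n-2}^2/M_n^2$ are less than $1.011$. By \eqref{asy}
and Lemma~\ref{tail}, it is enough to prove that
\begin{equation}\label{goalB}
x^2+0.624\,\frac{n-1}n\,y^2+0.193\,\frac{n-2}n+0.103<1.
\end{equation}
By \eqref{avg}, $\rho_u(t)$ is the average over $1\le i\le n-1$ of
$u_i\,\beta(u_0\cdots\widehat{u_i}\cdots u_{n-1})$.

If $k(u)\ge2$, then $x\le0.517$ and $y\le0.737$. The left-hand side of
\eqref{goalB} is less than $0.91$.

If $k(u)=1$, then $x^2\le0.544$, and at most $\lfloor n/2\rfloor+1$ letters of
$u$ have a given sign. At most two deletions remove the defect. All the others,
except possibly that of the last letter, create a second one. Hence
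\[
(n-1)y\le Y:=2.737+0.517(\lfloor n/2\rfloor-2).
\]
Inequality \eqref{goalB} now follows from
\[
0.624\,Y^2<(n-1)(0.16n+0.386).
\]
For $n=5$, the two sides are $4.67\ldots$ and $4.744$. For $n\ge6$, their
difference is at least $0.118n^2-0.324n-2.2>0$.
\end{proof}

\section{Snakes of type $D$}\label{secD}

\subsection{Reduction to type $B$}

Label the generators $1,1',2,\dots,n-1$, where $1$ and $1'$ are joined to $2$.
Passing to the complement, we may assume that $J$ contains at most one of
$1,1'$. We call $J$ \emph{mixed} if it contains exactly one. Let
$v=u_2\cdots u_{n-1}$ encode the rest of $J$.

For $I\subseteq\{2,\dots,n-1\}$, the characters $\xi_I$ and $\xi_{I\cup\{0\}}$
of $B_n$ restrict to the characters $\xi_I$ and
$\xi_{I\cup\{1\}}+\xi_{I\cup\{1'\}}$ of $D_n$. The last two summands are
exchanged by conjugation by a sign change. They therefore agree at any element
fixing a coordinate. Consequently,
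\begin{equation}\label{DB}
\rho_J=\rho_{++v}\quad\text{or}\quad\rho_J=\tfrac12(\rho_{-+v}-\rho_{++v}).
\end{equation}
The first formula holds on $D_n$ if $J$ is not mixed. The second holds if $J$
is mixed, at the elements fixing a coordinate.

In the mixed case, $\rho_J+\rho_{++v}$ is induced from a descent character of a
parabolic subgroup $\SG_n$. Its value at $w$ is at most
$2^{\ell}E_{\ell}\le2Q_{\ell}$ in absolute value, where $\ell=\ell(w)$. Thus,
in all cases,
\begin{equation}\label{crude}
|\rho_J(w)|\le3Q_{\ell(w)}.
\end{equation}
Note also that $K_n\sim(2-\sqrt2)\,2^n\lambda^{n+1}n!$, which has the order of
magnitude of $Q_n$.

\subsection{Large ranks}

Since $|D_n|\,\beta(J_0,J_0)\ge K_n^2$, the next statement finishes the proof
of Theorem~\ref{main}.

\begin{proposition}
Uniformly over the $J$ which are not snake sets,
\[
|D_n|\,\beta(J,J)\le(0.987+o(1))K_n^2.
\]
\end{proposition}

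\begin{proof}
We split $\sum_w\rho_J(w)^2/K_n^2$ according to $d=d(w)$.

Let $d=0$. By \eqref{DB}, $\beta(J)=2^nn!\,\<1,V_vf\>$, where
$f=\frac12\min(x,1-x)$ if $J$ is mixed and $f=\max(0,x-\frac12)$ otherwise.
These functions have squared norms $1/48$ and $1/24$. In the mixed case,
\eqref{star} gives
\[
\frac{\beta(J)}{K_n}\le\frac{\pi^4}{192(2-\sqrt2)}+o(1)\le0.8661+o(1).
\]
As $\sqrt2\,\theta<1$, the same bound holds if $J$ is not mixed and $k(v)\ge1$.
In the one remaining case, $1,1',2\notin J$, and Springer's lemma shows that
$\beta(J)$ is less than a mixed value.

Let $d=1$, and let $s$ be the transposition $(n-1,n)$. Let $u$ be a word of
type B with $k$ defects. Computing $\<\rho_u,\Ind_{\<s\>}^{B_n}1\>$ by
\eqref{scal}, we get
\[
\rho_u(s)=\#\{w\in\DD_u:sw>w\}-\#\{w\in\DD_u:sw<w\}.
\]
The involution $w\mapsto sw$ cancels all terms, except those where the entries
of absolute values $n-1$ and $n$ are adjacent and have the same sign. If they
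occupy positions $i+1,i+2$, then $u_i\ne u_{i+2}$ or $i+2=n$. This leaves at
most $2k+1$ values of $i$. The sign and the order of the two entries are
determined by $u$ and $i$. Erasing them leads to one of at most two descent
classes of $B_{n-2}$, each with at least $k-4$ defects. By Lemma~\ref{decay},
\[
\rho_u(s)=O\big((k+1)\theta^kQ_{n-2}\big)=O(Q_{n-2}).
\]
By \eqref{DB}, the $n(n-1)$ reflections of $D_n$ contribute $O(n^{-2})$.

Now fix $d\ge2$. There are $(n)_{2d}/d!$ products of $d$ disjoint positive
$2$-cycles. The other elements with $d(w)=d$ move fewer than $2d$ coordinates.
There are $O(n^{2d-1})$ of them, and by \eqref{crude} they contribute $O(1/n)$.

For a product of $d$ positive $2$-cycles, insert \eqref{avg} into \eqref{DB}.
All arrangements but a fraction $O(1/n)$ begin with a fixed point, and so keep
the first two letters of the word. The corresponding term is, up to sign, the
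size of a descent class of $D_{n-d}$. The other terms are at most $Q_{n-d}$ in
absolute value. Thus $|\rho_J(w)|\le(1+o(1))K_{n-d}$, and the contribution is
at most $\eta^d/d!+o(1)$.

By \eqref{crude} and Lemma~\ref{tail}, dominated convergence applies to the sum
over $d$. Its upper limit is at most $0.8661^2+e^\eta-1-\eta<0.987$.
\end{proof}

\section{Tables}\label{tables}

Both tables list $\beta(J,J)$, with the values for snakes in bold. Each entry
is a finite computation from \eqref{defrho} and \eqref{scal}.

In type A, the value is unchanged by reversing $u$ or replacing it by $-u$. A
word is therefore given by its run lengths, up to reversal. All words appear
for $n\le6$, and those with at most one defect for $n=7,8,9$.
\[
\begin{array}{c|l}
n&\text{run lengths}:\beta(u,u)\\\hline
4&3:1,\quad21:1,\quad111:{\bf2}\\
5&4:1,\quad31:1,\quad22:1,\quad211:2,\quad121:2,\quad1^4:{\bf3}\\
6&5:1,\quad41:1,\quad32:1,\quad311:2,\quad131:2,\\
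 &221:2,\quad212:3,\quad2111:3,\quad1211:4,\quad1^5:{\bf8}\\
7&21^4:9,\quad121^3:9,\quad11211:12,\quad1^6:{\bf19}\\
8&21^5:21,\quad121^4:30,\quad1121^3:27,\quad1^7:{\bf64}\\
9&21^6:85,\quad121^5:93,\quad1121^4:111,\quad1^321^3:88,\quad1^8:{\bf213}
\end{array}
\]
The last three rows can be checked by hand as follows. Let $r^{(j)}$ be the
ribbon with $u_1=+1$ whose only defect is $u_{j-1}=u_j$, and let $r^{(1)}$ be
the zigzag with $u_1=-1$. Then $r^{(j)}+r^{(j+1)}$ is a product of two zigzags,
of sizes $j$ and $n-j$, whose characters are given by \eqref{trig}. For the
runs $11211$, for instance, one finds
\[
169^2+21\cdot29^2+385\cdot5^2+4633\cdot1^2=12\cdot7!.
\]

In type B we list the sets $J$ up to complement. The entries come from counting
double cosets.
\[
\begin{array}{c|l}
n&J:\beta(J,J)\\\hline
2&\emptyset:1,\quad\{0\}:{\bf2}\\
3&\emptyset:1,\quad\{0\}:3,\quad\{2\}:2,\quad\{1\}:{\bf4}\\
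4&\emptyset:1,\quad\{0\}:4,\quad\{1\}:6,\quad\{2\}:5,\quad\{3\}:2,\\
 &\{0,1\}:3,\quad\{0,3\}:7,\quad\{0,2\}:{\bf12}
\end{array}
\]

\begin{thebibliography}{99}
\bibitem{Ar} V. I. Arnol'd, \emph{The calculus of snakes and the combinatorics
of Bernoulli, Euler and Springer numbers of Coxeter groups}, Russian Math.
Surveys 47 (1992).
\bibitem{dB} N. G. de Bruijn, \emph{Permutations with given ups and downs},
Nieuw Arch. Wisk. 18 (1970).
\bibitem{EKP} R. Ehrenborg, S. Kitaev and P. Perry, \emph{A spectral approach
to consecutive pattern-avoiding permutations}, arXiv:1009.2119.
\bibitem{EM} R. Ehrenborg and S. Mahajan, \emph{Maximizing the descent
statistic}, Ann. Comb. 2 (1998).
\bibitem{El} N. D. Elkies, \emph{On the sums
$\sum_{k=-\infty}^\infty(4k+1)^{-n}$}, Amer. Math. Monthly 110 (2003).
\bibitem{Fo} H. O. Foulkes, \emph{Enumeration of permutations with prescribed
up-down and inversion sequences}, and \emph{Tangent and secant numbers and
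representations of symmetric groups}, Discrete Math. 15 (1976).
\bibitem{NCSF} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and
J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. 112 (1995).
\bibitem{JNT} M. Josuat-Verg\`es, J.-C. Novelli and J.-Y. Thibon, \emph{The
algebraic combinatorics of snakes}, arXiv:1110.5272.
\bibitem{Ni} I. Niven, \emph{A combinatorial problem of finite sequences},
Nieuw Arch. Wisk. 16 (1968).
\bibitem{So} L. Solomon, \emph{A decomposition of the group algebra of a finite
Coxeter group}, J. Algebra 9 (1968).
\bibitem{Sp} T. A. Springer, \emph{Remarks on a combinatorial problem}, Nieuw
Arch. Wisk. 19 (1971).
\bibitem{St1} R. P. Stanley, \emph{Alternating permutations and symmetric
functions}, J. Combin. Theory Ser. A 114 (2007); arXiv:math/0603520.
\bibitem{St2} R. P. Stanley, \emph{A survey of alternating permutations},
Contemp. Math. 531 (2010); arXiv:0912.4240.
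\end{thebibliography}

\end{document}
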